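\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{A short probabilistic proof of the central limit theorem for random tuples of commuting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam and Starr showed that the number of joint orbits of a random tuple of commuting permutations, sampled with an Ewens-type weight, obeys a central limit theorem (CLT). Their result includes the convergence of all moments and the leading asymptotics of the mean and variance. We give a short proof of the full theorem, with no contour integral and no arc estimates. The law of the number of orbits is a Poisson law, reweighted by the probability that a random walk lands on a given point. We estimate this probability using the ordinary CLT and an inequality for fair coin tosses. A local CLT follows as well.
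\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Fix an integer $\ell\ge 2$ and a real number $x>0$. Consider the tuples $(\sigma_1,\ldots,\sigma_\ell)$ of pairwise commuting permutations of $[n]:=\{1,\ldots,n\}$. The joint orbits of such a tuple are the orbits in $[n]$ of the group it generates, and $A(\ell,n,k)$ denotes the number of tuples with exactly $k$ joint orbits. Give each of these tuples the weight $x^k$, and pick a tuple with probability proportional to its weight. Its number of joint orbits $\mathsf{K}_{\ell,n}$ then has the law
\[
\mathbb{P}(\mathsf{K}_{\ell,n}=k)=\frac{A(\ell,n,k)\,x^k}{\sum_{i=0}^{n}A(\ell,n,i)\,x^i}\ .
\]
For a single permutation, this construction gives the Ewens measure, for which the CLT is due to Goncharov~\cite{Goncharov} when $x=1$ and to Hansen~\cite{Hansen} in general. Let
\[
\mathcal{K}_\ell:=(\ell-1)!\ \zeta(2)\zeta(3)\cdots\zeta(\ell)\ ,
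\qquad
\varphi(y):=\frac{1}{\sqrt{2\pi}}\,e^{-y^2/2}\ .
\]
The purpose of this article is to give a simpler proof of the following result of Abdesselam and Starr~\cite[Thm. 1.1]{AbdesselamS}.

\begin{theorem}\label{mainthm}
Let $\ell\ge 2$ and $x>0$. When $n\to\infty$,
\[
\mathbb{E}\mathsf{K}_{\ell,n}\sim\frac{(x\mathcal{K}_\ell)^{\frac1\ell}}{\ell-1}\ n^{\frac{\ell-1}{\ell}}\ ,
\qquad
{\rm Var}(\mathsf{K}_{\ell,n})\sim\frac{(x\mathcal{K}_\ell)^{\frac1\ell}}{\ell(\ell-1)}\ n^{\frac{\ell-1}{\ell}}\ .
\]
Furthermore, if $f$ is a bounded continuous function or a polynomial, then
\[
\lim_{n\to\infty}\mathbb{E}\left[f\left(\frac{\mathsf{K}_{\ell,n}-\mathbb{E}\mathsf{K}_{\ell,n}}{\sqrt{{\rm Var}(\mathsf{K}_{\ell,n})}}\right)\right]
=\int_{\mathbb{R}}f(y)\,\varphi(y)\ {\rm d}y\ .
\]
\end{theorem}

\subsection{An outline of the proof}\label{outlinesec}

Besides basic facts on convergence in distribution, we rely on the textbook CLT of Lyapunov~\cite[Thm. 27.3]{Billingsley}, in the following form.

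\begin{theorem}\label{Lyapunovthm}
For each $n$, let $\mathsf{T}_n$ be a sum of $k_n$ independent copies of a random variable with mean $\mu_n$, variance $\tau_n^2>0$, and third absolute central moment $O(\tau_n^3)$. If $k_n\to\infty$, then the distribution function of $(\mathsf{T}_n-k_n\mu_n)/(\tau_n\sqrt{k_n})$ converges uniformly to that of $\mathcal{N}(0,1)$.
\end{theorem}

The uniformity is automatic, since the limiting distribution function is continuous.

For integers $j\ge1$ and $p\ge 0$, and for $t>0$, define
\[
w_j:=\sum_{\delta_1\cdots\delta_\ell=j}\delta_1^{\ell-2}\delta_2^{\ell-3}\cdots\delta_\ell^{-1}\ ,
\qquad
W_p(t):=\sum_{j=1}^{\infty}j^p\,w_j\,e^{-jt}\ ,
\]
where the $\delta$'s are positive integers. Given $n$, we will choose $t$ so that $xW_1(t)=n$. Let $\mathsf{N}$ be a Poisson random variable with mean $\lambda:=xW_0(t)$. Let $\mathsf{S}_k$ be the sum of $k$ independent copies of a step $\mathsf{X}$ with law
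\[
\mathbb{P}(\mathsf{X}=j)=\frac{w_j\,e^{-jt}}{W_0(t)}\ ,\qquad j\ge 1\ ,
\]
and let $\mu$ and $\tau^2$ be the mean and variance of $\mathsf{X}$. All of these depend on $n$, and the choice of $t$ says that $\lambda\mu=n$. A counting argument will show that, as a function of $k$,
\begin{equation}
\mathbb{P}(\mathsf{K}_{\ell,n}=k)\quad\text{is proportional to}\quad
\mathbb{P}(\mathsf{N}=k)\ \mathbb{P}(\mathsf{S}_k=n)\ .
\label{producteq}
\end{equation}
The second factor is the subject of our key proposition.

\begin{proposition}\label{keyprop}
When $n\to\infty$, we have, uniformly over the integers $k\ge\lambda/2$,
\[
\tau\sqrt{k}\ \mathbb{P}(\mathsf{S}_k=n)=\varphi\left(\frac{n-k\mu}{\tau\sqrt{k}}\right)+o(1)\ .
\]
\end{proposition}

The idea is that a positive fraction of the steps contain a fair coin toss. This makes $\mathbb{P}(\mathsf{S}_k=m)$ vary slowly with $m$, so it is close to its average over an interval, and that average is given by Theorem~\ref{Lyapunovthm}.

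It turns out that $\mu/\tau\to\sqrt{\ell-1}$. For $k=\lambda+y\sqrt\lambda$, the two factors in (\ref{producteq}) thus have the shapes $e^{-y^2/2}$ and $e^{-(\ell-1)y^2/2}$. Their product is $e^{-\ell y^2/2}$, which corresponds to mean $\lambda$ and variance $\lambda/\ell$. The moments are controlled by those of the Poisson law.

\subsection{Relation to other work}

The proof in~\cite{AbdesselamS} writes the moment generating function of $\mathsf{K}_{\ell,n}$ as a ratio of two Cauchy integrals, one of them at a perturbed value of $x$. It evaluates them by the saddle point method, which requires a major arc bound, a minor arc bound and a complex Taylor expansion, and it concludes with Curtiss's theorem. Abdesselam follows the same strategy in his extension to nilpotent groups~\cite{Abdesselam2026}, and uses a bivariate saddle point analysis for the numbers $A(\ell,n,k)$ themselves~\cite{Abdesselam2025}. We do not know of an earlier proof of Theorem~\ref{mainthm} that avoids such an analysis. The authors of~\cite{AbdesselamS} asked for a more probabilistic argument. The one below is of that kind, although it does not use the Feller coupling they suggested.

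We keep three things from~\cite{AbdesselamS}: the value of $t$, which is their saddle point, the lower bound $w_j\ge j^{\ell-2}$, and the use of a Riemann sum to estimate $W_p$. Our Lemma~\ref{Wlem} is a special case of their Lemma 2.3. We reprove it with the sums in the opposite order, which removes the need for auxiliary estimates on multiple series.

The probabilistic ideas we combine are classical. Formula (\ref{producteq}) is an instance of Kolchin's representation of Gibbs partitions (see~\cite[Ch. 1]{Pitman}), and tuning a free parameter before applying a local limit theorem is Khintchine's method. Erlihson and Granovsky~\cite{ErlihsonG} used that method to prove central and local limit theorems for the number of components when the weights are pure powers. Panagiotou and Ramzews~\cite{PanagiotouR} allowed an additional slowly varying factor. See also~\cite{ErcolaniU,MaplesNZ} for permutations with cycle weights, and~\cite{Janson} for moment convergence in conditional limit theorems. The limit theorems for the number of components in~\cite{ErlihsonG,PanagiotouR} do not cover the present weights, because $w_j/j^{\ell-2}$ tends to $1$ along the primes and is at least $3/2$ for even $j$.

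Deducing a local limit theorem from a CLT by extracting coin tosses is McDonald's Bernoulli part method (see~\cite{DavisM}, and~\cite{BollobasR,RollinR} for related smoothing arguments). Since our steps grow with $n$, we use coins of size about $1/t$, together with a single uniform variable which fills the gaps between their values. No result from these works is assumed below.

\section{Preliminaries on the weights}

We first recall why
\begin{equation}
A(\ell,n,k)=\frac{n!}{k!}\sum_{j_1+\cdots+j_k=n}w_{j_1}\cdots w_{j_k}\ ,
\label{counteq}
\end{equation}
where the $j$'s are positive integers. This is the coefficient form of the Bryan--Fulman formula~\cite{BryanF,AbdesselamBDV}, which is also the starting point of~\cite{AbdesselamS}.

A commuting tuple is an action of $\mathbb{Z}^\ell$. By the Hermite normal form, the number of subgroups of index $j$ in $\mathbb{Z}^\ell$ is $\sum_{\delta_1\cdots\delta_\ell=j}\delta_1^{\ell-1}\delta_2^{\ell-2}\cdots\delta_\ell^{0}=jw_j$. A transitive action on $[j]$ amounts to such a subgroup, the stabilizer of $1$, and a labeling of its other cosets by $2,\ldots,j$. So there are $j!\,w_j$ transitive actions. There are also $n!/(j_1!\cdots j_k!)$ ways to split $[n]$ into an ordered list of orbits of sizes $j_1,\ldots,j_k$. Multiplying, summing over the sizes, and dividing by $k!$ to forget the order gives (\ref{counteq}).

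\begin{lemma}\label{Wlem}
For each integer $p\ge0$, the series $W_p(t)$ converges for all $t>0$, and
\[
\lim_{t\to0^+}t^{p+\ell-1}\,W_p(t)=(p+\ell-2)!\ \zeta(2)\cdots\zeta(\ell)\ .
\]
\end{lemma}

\noindent{\bf Proof:}
Let $a:=p+\ell-2\ge0$ and $R(u):=u\sum_{d\ge1}(du)^ae^{-du}$. Summing over $\delta_1$ first gives
\[
t^{a+1}\,W_p(t)=\sum_{\delta_2,\ldots,\delta_\ell=1}^{\infty}
\frac{R(\delta_2\cdots\delta_\ell\,t)}{\delta_2^2\,\delta_3^3\cdots\delta_\ell^{\ell}}\ .
\]
As a Riemann sum for the unimodal function $v^ae^{-v}$, the quantity $R(u)$ tends to $a!$ when $u\to0^+$. It is also bounded on $(0,\infty)$, since a bound $v^ae^{-v}\le Ce^{-v/2}$ gives $R(u)\le Cu/(e^{u/2}-1)\le 2C$. The lemma follows by dominated convergence.
\qed

\section{Preparation for the random walk analysis}

The function $W_1$ decreases continuously and strictly from $\infty$ to $0$. Hence $xW_1(t)=n$ has a unique solution $t$, which tends to $0$ with $1/n$, and the objects of \S\ref{outlinesec} are well defined. By (\ref{counteq}),
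\[
\frac{A(\ell,n,k)\,x^k}{n!}
=e^{nt}\ \frac{\lambda^k}{k!}\ \mathbb{P}(\mathsf{S}_k=n)
=e^{nt+\lambda}\ \mathbb{P}(\mathsf{N}=k)\ \mathbb{P}(\mathsf{S}_k=n)\ ,
\]
which proves (\ref{producteq}).

From now on, limits are taken as $n\to\infty$, and constants depend only on $\ell$ and $x$. Lemma~\ref{Wlem} gives $\mathbb{E}[(t\mathsf{X})^p]\to(p+\ell-2)!/(\ell-2)!$. Taking $p=1,2,3$, we obtain
\begin{equation}
t\mu\to\ell-1\ ,\qquad t^2\tau^2\to\ell-1\ ,\qquad \mathbb{E}|\mathsf{X}-\mu|^3=O(\tau^3)\ .
\label{momentseq}
\end{equation}
The lemma also gives $n\sim x\mathcal{K}_\ell\,t^{-\ell}$, and so
\begin{equation}
\lambda=\frac{n}{\mu}\sim\frac{x\mathcal{K}_\ell}{\ell-1}\ t^{-(\ell-1)}
\sim\frac{(x\mathcal{K}_\ell)^{\frac1\ell}}{\ell-1}\ n^{\frac{\ell-1}{\ell}}\ .
\label{lambdaeq}
\end{equation}
Let $h:=\lceil 1/t\rceil$. Then $\tau/h\to\sqrt{\ell-1}$, and both $h$ and $\tau$ are $O(\lambda)$ because $\ell\ge2$.

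Finally, the term $\delta_1=j$ shows that $w_j\ge j^{\ell-2}$. For $h\le j<3h$ we thus have $\mathbb{P}(\mathsf{X}=j)\ge h^{\ell-2}e^{-3ht}/W_0(t)$, where $ht\to1$ and $W_0(t)=O(h^{\ell-1})$. Hence there is a constant $\rho\in(0,1)$ such that, for all large $n$,
\begin{equation}
\mathbb{P}(\mathsf{X}=j)\ge\frac{\rho}{2h}\qquad\text{for }h\le j<3h\ .
\label{lowereq}
\end{equation}

\section{The random walk analysis}

\subsection{A coin tossing estimate}

\begin{lemma}\label{coinlem}
Suppose (\ref{lowereq}) holds. For all $k\ge1$ and all integers $m,m'$ with $|m-m'|\le h$,
\[
\left|\mathbb{P}(\mathsf{S}_k=m)-\mathbb{P}(\mathsf{S}_k=m')\right|\le(1-\rho)^k+\frac{2}{\rho hk}\ .
\]
\end{lemma}

\noindent{\bf Proof:}
Let $b_r(i):=2^{-r}\binom{r}{i}$, understood as $0$ unless $0\le i\le r$. For every integer $i$,
\begin{equation}
|b_r(i)-b_r(i-1)|=\frac{2}{r+1}\ |r+1-2i|\ b_{r+1}(i)\le\frac{2}{r+1}\ .
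\label{binomialeq}
\end{equation}
The inequality holds because $b_{r+1}$ has total mass $1$ and is at least $b_{r+1}(i)$ at every integer between $i$ and $r+1-i$.

By (\ref{lowereq}), the law of $\mathsf{X}$ is a mixture in which the uniform law on $\{h,\ldots,3h-1\}$ has weight $\rho$. So we can generate the steps independently, as follows. With probability $\rho$, a step is declared \emph{regular} and equals $h+\mathsf{U}+h\mathsf{B}$, where $\mathsf{U}$ and $\mathsf{B}$ are independent and uniform on $\{0,\ldots,h-1\}$ and $\{0,1\}$ respectively. Otherwise it is drawn from the other part of the mixture. The number $\mathsf{M}$ of regular steps is binomial with parameters $k$ and $\rho$.

Condition on which steps are regular, on the values of the other steps, and on the $\mathsf{U}$'s of all regular steps except the first. If $\mathsf{M}=r\ge1$, then $\mathsf{S}_k=c+\mathsf{U}+h(\mathsf{B}_1+\cdots+\mathsf{B}_r)$, where the integer $c$ is fixed by the conditioning. By Euclidean division, the conditional probability that $\mathsf{S}_k=m$ is
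\[
\frac1h\ b_r\left(\left\lfloor\frac{m-c}{h}\right\rfloor\right)\ .
\]
Replacing $m$ by $m'$ changes the integer part by at most $1$. By (\ref{binomialeq}), the difference in the lemma is therefore at most $\mathbb{P}(\mathsf{M}=0)+\frac2h\,\mathbb{E}\frac{1}{\mathsf{M}+1}$. To conclude, note that $\mathbb{P}(\mathsf{M}=0)=(1-\rho)^k$ and $\mathbb{E}\frac{1}{\mathsf{M}+1}=\int_0^1(1-\rho+\rho u)^k\,{\rm d}u\le\frac{1}{\rho k}$.
\qed

\subsection{Averaging and deriving the key proposition}

\noindent{\bf Proof of Proposition \ref{keyprop}:}
It suffices to treat an arbitrary sequence of integers $k=k_n\ge\lambda/2$. Then $k\to\infty$ and $h=O(k)$, so the bound in Lemma~\ref{coinlem} is at most $C/(hk)$ for some constant $C$. Fix $\varepsilon>0$ and put
\[
y:=\frac{n-k\mu}{\tau\sqrt k}\ ,\qquad
J:=\lceil\varepsilon\sqrt k\rceil\ ,\qquad
\eta:=\frac{Jh}{\tau\sqrt k}\longrightarrow\frac{\varepsilon}{\sqrt{\ell-1}}\ .
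\]
For each integer $m$ with $n<m\le n+Jh$, at most $J$ applications of the lemma give $|\mathbb{P}(\mathsf{S}_k=n)-\mathbb{P}(\mathsf{S}_k=m)|\le CJ/(hk)$. Averaging over these $m$ and multiplying by $\tau\sqrt k$, we get
\[
\left|\tau\sqrt k\ \mathbb{P}(\mathsf{S}_k=n)-\frac1\eta\,\mathbb{P}(n<\mathsf{S}_k\le n+Jh)\right|
\le\frac{CJ\tau}{h\sqrt k}\longrightarrow C\varepsilon\sqrt{\ell-1}\ .
\]
On the other hand, Theorem~\ref{Lyapunovthm} applies by (\ref{momentseq}), and gives
\[
\frac1\eta\,\mathbb{P}(n<\mathsf{S}_k\le n+Jh)=\frac1\eta\int_y^{y+\eta}\varphi(v)\ {\rm d}v+o(1)\ .
\]
Since $|\varphi'|\le1$, this average of $\varphi$ is within $\eta$ of $\varphi(y)$. Hence
\[
\limsup_{n\to\infty}\left|\tau\sqrt k\ \mathbb{P}(\mathsf{S}_k=n)-\varphi(y)\right|\le C\varepsilon\sqrt{\ell-1}+\varepsilon\ ,
\]
and we let $\varepsilon\to0$.
\qed

\section{Completion of the proof of the main theorem}

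Define $g_n(k):=\tau\sqrt\lambda\ \mathbb{P}(\mathsf{S}_k=n)$ and
\[
\mathsf{V}_n:=\frac{\mathsf{K}_{\ell,n}-\lambda}{\sqrt\lambda}\ ,\qquad
\mathsf{Y}_n:=\frac{\mathsf{N}-\lambda}{\sqrt\lambda}\ .
\]
Let $f$ be continuous with at most polynomial growth. By (\ref{producteq}),
\begin{equation}
\mathbb{E}f(\mathsf{V}_n)=\frac{\mathbb{E}[f(\mathsf{Y}_n)\,g_n(\mathsf{N})]}{\mathbb{E}[g_n(\mathsf{N})]}\ .
\label{ratioeq}
\end{equation}
Since $\lambda\to\infty$, the normalized Poisson variables $\mathsf{Y}_n$ converge in distribution to a standard Gaussian $\mathsf{Y}$, and $\mathsf{N}/\lambda\to1$ in probability. Each absolute moment of $\mathsf{Y}_n$ stays bounded, because $\mathbb{E}e^{\pm\mathsf{Y}_n}=\exp(\lambda(e^{\pm1/\sqrt\lambda}-1)\mp\sqrt\lambda)\to e^{1/2}$.

On the event $\mathsf{N}\ge\lambda/2$, Proposition~\ref{keyprop} and $n=\lambda\mu$ give
\begin{equation}
g_n(\mathsf{N})=\sqrt{\frac{\lambda}{\mathsf{N}}}\ \varphi\left(\frac{\mu}{\tau}\sqrt{\frac{\lambda}{\mathsf{N}}}\ \mathsf{Y}_n\right)+o(1)\ ,
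\label{geq}
\end{equation}
with a uniform error term. This event has probability tending to $1$, and $\mu/\tau\to\sqrt{\ell-1}$ by (\ref{momentseq}). Therefore $f(\mathsf{Y}_n)g_n(\mathsf{N})$ converges in distribution to $f(\mathsf{Y})\varphi(\sqrt{\ell-1}\,\mathsf{Y})$.

On the same event, (\ref{geq}) shows that $g_n(\mathsf{N})=O(1)$. On its complement we have $|\mathsf{Y}_n|>\sqrt\lambda/2$, so the trivial bound $g_n\le\tau\sqrt\lambda=O(\lambda^{3/2})$ gives $g_n(\mathsf{N})=O(|\mathsf{Y}_n|^3)$. Thus $f(\mathsf{Y}_n)g_n(\mathsf{N})$ is bounded in $L^2$, hence uniformly integrable, and its expectation converges. Using this for $f$ and for the constant function $1$ in (\ref{ratioeq}), we obtain
\[
\lim_{n\to\infty}\mathbb{E}f(\mathsf{V}_n)
=\frac{\mathbb{E}[f(\mathsf{Y})\,\varphi(\sqrt{\ell-1}\,\mathsf{Y})]}{\mathbb{E}[\varphi(\sqrt{\ell-1}\,\mathsf{Y})]}
=\sqrt{\frac{\ell}{2\pi}}\int_{\mathbb{R}}f(y)\,e^{-\ell y^2/2}\ {\rm d}y\ .
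\]
So $\mathsf{V}_n$ converges to the centered Gaussian of variance $1/\ell$, in distribution and with all moments. The first two moments give
\[
\mathbb{E}\mathsf{K}_{\ell,n}=\lambda+o(\sqrt\lambda)\ ,\qquad {\rm Var}(\mathsf{K}_{\ell,n})\sim\frac{\lambda}{\ell}\ ,
\]
and (\ref{lambdaeq}) turns these into the stated asymptotics. Finally,
\[
\frac{\mathsf{K}_{\ell,n}-\mathbb{E}\mathsf{K}_{\ell,n}}{\sqrt{{\rm Var}(\mathsf{K}_{\ell,n})}}=\alpha_n\mathsf{V}_n+\beta_n\ ,
\]
with deterministic $\alpha_n\to\sqrt\ell$ and $\beta_n\to0$. This converges to $\mathcal{N}(0,1)$ in distribution by Slutsky's lemma, and with all moments by the binomial theorem. Theorem~\ref{mainthm} is proved.
\qed

\begin{remark}
The argument also gives a local CLT. Let $k=\lambda+y\sqrt\lambda$ be an integer, with $y$ in a fixed bounded set. Stirling's formula gives $\sqrt\lambda\,\mathbb{P}(\mathsf{N}=k)=\varphi(y)+o(1)$. We have seen that $g_n(k)=\varphi(\sqrt{\ell-1}\,y)+o(1)$ and $\mathbb{E}[g_n(\mathsf{N})]\to(2\pi\ell)^{-1/2}$. Hence, uniformly in such $k$,
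\[
\mathbb{P}(\mathsf{K}_{\ell,n}=k)=\frac{\mathbb{P}(\mathsf{N}=k)\,g_n(k)}{\mathbb{E}[g_n(\mathsf{N})]}
\sim\sqrt{\frac{\ell}{2\pi\lambda}}\ e^{-\ell y^2/2}\ .
\]
For more explicit asymptotics of $A(\ell,n,k)$ with $k$ of order $\lambda$, see~\cite{Abdesselam2025}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abdesselam2025}
A. Abdesselam, Proof of a conjecture by Starr and log-concavity for random commuting permutations. Preprint arXiv:2506.06894, 2025.

\bibitem{Abdesselam2026}
A. Abdesselam, A central limit theorem for connected components of random coverings of manifolds with nilpotent fundamental groups. Preprint arXiv:2603.24499, 2026.

\bibitem{AbdesselamBDV}
A. Abdesselam, P. Brunialti, T. Doan, and P. Velie, A bijection for tuples of commuting permutations and a log-concavity conjecture. Res. Number Theory {\bf 10} (2024), no. 2, Paper No. 45.

\bibitem{AbdesselamS}
A. Abdesselam, and S. Starr, A central limit theorem for a generalization of the Ewens measure to random tuples of commuting permutations. Preprint arXiv:2505.11469, 2025.

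\bibitem{Billingsley}
P. Billingsley, {\it Probability and Measure}, Second edition. John Wiley \& Sons, New York, 1986.

\bibitem{BollobasR}
B. Bollob\'as, and O. Riordan, Counting connected hypergraphs via the probabilistic method. arXiv:1404.5887, 2014.

\bibitem{BryanF}
J. Bryan, and J. Fulman, Orbifold Euler characteristics and the number of commuting $m$-tuples in the symmetric groups. Ann. Comb. {\bf 2} (1998), no. 1, 1--6.

\bibitem{DavisM}
B. Davis, and D. McDonald, An elementary proof of the local central limit theorem. J. Theoret. Probab. {\bf 8} (1995), 693--701.

\bibitem{ErcolaniU}
N. M. Ercolani, and D. Ueltschi, Cycle structure of random permutations with cycle weights. Random Structures Algorithms {\bf 44} (2014), no. 1, 109--133.

\bibitem{ErlihsonG}
M. Erlihson, and B. Granovsky, Reversible coagulation-fragmentation processes and random combinatorial structures: asymptotics for the number of groups. Random Structures Algorithms {\bf 25} (2004), 227--245.

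\bibitem{Goncharov}
V. Gon\v{c}arov, On the field of combinatory analysis. American Math. Soc. Transl. (2) {\bf 19} (1962), 1--46.

\bibitem{Hansen}
J. C. Hansen, A functional central limit theorem for the Ewens sampling formula. J. Appl. Probab. {\bf 27} (1990), no. 1, 28--43.

\bibitem{Janson}
S. Janson, Moment convergence in conditional limit theorems. J. Appl. Probab. {\bf 38} (2001), 421--437.

\bibitem{MaplesNZ}
K. Maples, A. Nikeghbali, and D. Zeindler, On the number of cycles in a random permutation. Electron. Commun. Probab. {\bf 17} (2012), no. 20.

\bibitem{PanagiotouR}
K. Panagiotou, and L. Ramzews, Cluster statistics in expansive combinatorial structures. Preprint arXiv:2208.00925, 2022.

\bibitem{Pitman}
J. Pitman, {\it Combinatorial Stochastic Processes}. Lecture Notes in Math., {\bf 1875}, Springer-Verlag, Berlin, 2006.

\bibitem{RollinR}
A. R\"ollin, and N. Ross, Local limit theorems via Landau--Kolmogorov inequalities. Bernoulli {\bf 21} (2015), 851--880.

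\end{thebibliography}
\end{document}
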